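\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\lozenge}
\newcommand{\B}{\blacklozenge}
\newcommand{\kt}{\mathsf{Kt}}
\newcommand{\ktp}{\mathsf{Kt}\Pi}
\newcommand{\Ser}{\mathsf{Ser}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Go}{\mathsf{Go}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\lit}{\mathit{lit}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\Z}{\mathbb{Z}}

\title{Uniform Interpolation for Tense Logics with Path Axioms:\\ Classification and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
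\maketitle

\begin{abstract}
We determine how far the Craig interpolation theorem for tense logics with path axioms can be strengthened to uniform interpolation. When time has no first or last moments, we settle the question for every set of path axioms. Uniform interpolation fails for three explicit families of sets, and every other set yields uniform Lyndon interpolation, with interpolants of linear modal depth. Without this assumption no effective classification exists: it is undecidable whether a finite set of path axioms yields uniform interpolation. We also settle the tense versions of all logics in the modal cube, and the extension of the minimal tense logic by any one Scott--Lemmon path axiom.
\end{abstract}

\noindent\textbf{Keywords:} Path axioms, Tense logics, Undecidability, Uniform interpolation

\section{Introduction}

A logic has the uniform interpolation property if, for every formula $A$ and variable $p$, the $p$-free consequences of $A$ all follow from a single one, written in the remaining variables of $A$. Craig interpolants for $A\to B$ can then be chosen knowing only the variables of $B$. The property gives an interpretation of propositional quantifiers~\cite{Vis96}, and it is the logical basis of forgetting in knowledge representation~\cite{LW11}. Uniform Lyndon interpolation~\cite{Kur20} asks in addition that the polarities of variables be respected.

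A path axiom has the form $\langle w\rangle p\to\F p$, where $w$ is a word in the future and past diamonds $\F$ and $\B$~\cite{GPT11}. We identify the axiom with its word. Lyon, Tiu, Gor\'e and Clouston~\cite{LTGC20} proved that the extension $\ktp$ of the minimal tense logic $\kt$ by any finite set $\Pi$ of path axioms has Craig interpolation. We ask for which $\Pi$ the interpolants can be made uniform.

Our first result (Thm.~\ref{thm:serial}) is a complete answer in the presence of the seriality axioms $\Ser=\{\F\top,\B\top\}$. Let $\Up$ be the set of well-bracketed words in which $\F$ opens and $\B$ closes a bracket, and let $\Down$ be the corresponding set with the roles exchanged. Then $\ktp+\Ser$ lacks uniform interpolation exactly when $\Pi$ has a word of length at least two and is contained in one of
\[
\F^{*},\qquad \F\cdot\Up,\qquad \Down\cdot\F .
\]
In every other case it has uniform Lyndon interpolation.

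Our second result (Thm.~\ref{thm:undec}) shows that no effective criterion exists for the logics $\ktp$ themselves. Although all of them have Craig interpolation, it is undecidable which of them have uniform interpolation. The familiar cases can still be settled, and we do so for the axioms $\B^n\F^k p\to\F p$ and for the modal cube (Cor.~\ref{cor:sl} and~\ref{cor:cube}). Our arguments are semantic.

\medskip\noindent
{\bf Related work.}
Lyon strengthened the theorem of~\cite{LTGC20} to Lyndon interpolation for grammar logics with converse~\cite{Lyo21}. For bridge-free grammar logics with seriality axioms he also obtained interpolants that use only shared modalities~\cite{Lyo26}. These interpolants depend on both sides of the implication. The closest work to ours is that of Sano~\cite{San26}. He proves uniform interpolation for $\kt$, studies its transfer along mirror images, constant extensions and the boxdot translation, and refutes it for tense $\mathsf{S4}$. Without converse, uniform interpolation fails for $\mathsf{S4}$~\cite{GZ95} and $\mathsf{K4}$~\cite{Bil07}, while uniform Lyndon interpolation holds for several other logics of the cube~\cite{Kur20}, including $\mathsf{K5}$~\cite{GJK23}. We shall see that adding the converse modality to $\mathsf{K5}$ destroys the property.

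Our positive criterion builds on layered bisimulations, as used in~\cite{Vis96,Kur20,San26}, and on the pairing of models used for Horn frame classes by Marx~\cite{Mar98}. Our negative criteria adapt the alternating chains of~\cite{GZ95} and the undefinable fixed points of~\cite{KM19,LW11}. Horn closures of trees were used to classify one-way modal logics in~\cite{MO12}.

For logics given by unrestricted axioms, many properties are known to be undecidable~\cite{Cha90,CT26}. Our reduction draws instead on work about boundedness in Datalog. From there we take the flooding of a structure once an error is found~\cite{GMSV93}, the use of problems without an initial configuration~\cite{HKMV95}, and two pointers moving at different speeds~\cite{Mar99}. Coding labels by oriented paths is standard in constraint satisfaction~\cite{FV98}.

\medskip\noindent
{\bf Outline of the paper.}
Sec.~\ref{sec:overview} explains the main ideas and fixes notation. Sec.~\ref{sec:criteria} gives criteria for and against uniform interpolation. We apply them to obtain the classification in Sec.~\ref{sec:serial} and undecidability in Sec.~\ref{sec:undec}. Sec.~\ref{sec:concl} lists open problems. Two longer proofs are given in App.~\ref{app:proofs}.

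\section{Overview of our approach}\label{sec:overview}

A path axiom adds an edge to a frame whenever the frame has a walk of a given shape. Our criteria concern the edges that are added in this way to a tree.

\paragraph*{Long paths under one box}
Take the axiom $\F\F\B$ and the tree
\[
x\to y_0\to z_1\leftarrow y_1\to z_2\leftarrow y_2\ \cdots\ \leftarrow y_m .
\]
The axiom makes every $y_i$ a successor of $x$, but it does not shorten the zigzag between $y_0$ and $y_m$. The formula $\square(p\to\square\blacksquare p)$ at $x$ therefore carries $p$ from $y_0$ to $y_m$, however large $m$ is. To eliminate $p$ we would have to express reachability, which is impossible by compactness.

\paragraph*{Redundant steps}
Now add the axiom $\F\B\F$. All the $y_i$ then have the same successors and the same predecessors. When we unravel a model, we may thus stop at $y_1$, since the axioms will supply its neighbours. We show that uniform Lyndon interpolation holds whenever, in trees pruned in this way, every added edge can be justified without going much deeper than its endpoint nearer to the root.

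\paragraph*{The role of seriality}
In a serial frame every word can be followed along a single directed line. Consequently only a few numerical features of an axiom matter, and a classification is possible. Without seriality, different zigzags can act as different letters. Path axioms can then scan a string and collapse the frame when they find an error. We arrange for uniform interpolation to hold exactly when all long strings contain an error.

\paragraph*{A note on notation}
A \emph{word} is a finite sequence over $\{\F,\B\}$. The empty word is $\varepsilon$, and $b$ ranges over letters. The inverse $w^{-1}$ is obtained by reversing $w$ and exchanging the two letters. The \emph{height} $h(w)$ is the number of $\F$ minus the number of $\B$ in $w$. We write $\langle w\rangle A$ for $A$ prefixed by $w$, and $[w]A$ for the dual formula.

In a frame $(W,R)$ we put $R_\F=R$ and $R_\B=R^{-1}$, and we call $y$ a \emph{$b$-successor} of $x$ if $xR_by$. For $w=b_1\cdots b_n$, a \emph{$w$-walk} is a sequence $x_0R_{b_1}x_1\cdots R_{b_n}x_n$; we then write $x_0R_wx_n$. A frame is \emph{serial} if every point has both a successor and a predecessor. Connectedness ignores the direction of edges, and a homomorphism is a map that preserves edges.

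\section{Criteria for Uniform Interpolation}\label{sec:criteria}

Formulae are in negation normal form:
\[
A::=p\mid\overline p\mid\top\mid\bot\mid A\land A\mid A\lor A\mid\square A\mid\F A\mid\blacksquare A\mid\B A .
\]
The negation $\overline A$ is defined by duality, $A\to B$ abbreviates $\overline A\lor B$, and $\lit(A)$ is the set of literals in $A$.

An axiom $\langle w\rangle p\to\B p$ is equivalent to the path axiom $w^{-1}$, so it needs no separate treatment. A \emph{$\Pi$-frame} is a frame with $R_w\subseteq R$ for all $w\in\Pi$. We allow infinite $\Pi$ except in Sec.~\ref{sec:undec}. By a \emph{logic} we mean a normal tense logic $\ktp+\Gamma$, where $\Gamma$ is a set of variable-free axioms. By Sahlqvist's theorem~\cite{BRV01}, it is sound and complete for \emph{its frames}, the $\Pi$-frames that validate $\Gamma$. This class is first-order definable, and hence closed under ultraproducts.

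\begin{definition}
Let $P$ be a finite set of literals. A \emph{uniform Lyndon interpolant} of $(A,P)$ in a logic $\Lg$ is a formula $C$ such that
\begin{enumerate}
\item $\lit(C)\subseteq\lit(A)\setminus P$ and $A\to C\in\Lg$;
\item $C\to B\in\Lg$ whenever $A\to B\in\Lg$ and $\lit(B)\cap P=\emptyset$.
\end{enumerate}
The logic has the \emph{uniform Lyndon interpolation property} (ULIP) if such a $C$ always exists. The \emph{uniform interpolation property} (UIP) is defined in the same way with variables in place of literals.
\end{definition}

ULIP implies UIP, which implies Craig interpolation.

A word is \emph{rewritten} by replacing one $\F$ with some $w\in\Pi$, or one $\B$ with $w^{-1}$. If $v$ rewrites to $v'$, then $R_{v'}\subseteq R_v$ in every $\Pi$-frame. Let $\Lang(\Pi)$ be the set of words obtained from $\F$ by zero or more rewritings. The \emph{closure} $T^\Pi$ of a frame $T$ has an edge $x\to y$ iff $T$ has a $v$-walk from $x$ to $y$ with $v\in\Lang(\Pi)$. We call such a walk a \emph{witness} of the edge. The closure is a $\Pi$-frame, and every homomorphism from $T$ to a $\Pi$-frame is also a homomorphism from $T^\Pi$.

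A \emph{tree} is a rooted tree in which each edge is given one of its two directions. A child $y$ of $x$ is a \emph{$b$-child} if $xR_by$. The \emph{word of} a node $x$ is the word of the path from the root to $x$, and its length is the \emph{depth} $|x|$.

\begin{definition}
A word $eb$ with $e\neq\varepsilon$ is \emph{redundant} if $R_{eb}\subseteq R_b$ and $R_{e^{-1}b}\subseteq R_b$ in all $\Pi$-frames. A word is \emph{reduced} if it has no redundant factor, and a tree is reduced if the words of all its nodes are.

For $d\ge1$, the pair $(\Pi,\Gamma)$ is \emph{$d$-tame} if the following holds for every reduced tree $T$ that has a homomorphism to a frame of $\ktp+\Gamma$: each edge $x\to y$ of $T^\Pi$ has a witness all of whose nodes have depth at most $\min(|x|,|y|)+d$. The pair is \emph{tame} if it is $d$-tame for some $d$.
\end{definition}

Thus, if $eb$ is redundant and $xR_ey$ in a $\Pi$-frame, then $x$ and $y$ have the same $b$-successors. The next lemma is our positive criterion. It is proved in App.~\ref{app:proofs}.

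\begin{lemma}[Tameness]\label{lem:tame}
If $(\Pi,\Gamma)$ is $d$-tame, then $\ktp+\Gamma$ has ULIP. A formula of modal depth $n$ has uniform Lyndon interpolants of modal depth at most $dn$.
\end{lemma}

We also need two transfer principles; for the first, compare~\cite{San26}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\Lg$ be a logic.
\begin{enumerate}
\item If $\Lg$ has UIP, then so does $\Lg+\Gamma$ for every set $\Gamma$ of variable-free formulae.
\item Let $G$ be a variable-free formula whose truth value is constant on each connected frame of $\Lg$. If $\Lg+G$ and $\Lg+\overline G$ have ULIP, then so does $\Lg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A\to B\in\Lg+\Gamma$, then $A\to(E\to B)\in\Lg$ for some conjunction $E$ of formulae $[w]E'$ with $E'\in\Gamma$. As $E$ has no variables, a uniform interpolant in $\Lg$ is also one in $\Lg+\Gamma$.

(2) Validity can be checked on connected frames, and each connected frame of $\Lg$ is a frame of one of the two extensions. So their interpolants $C_1$ and $C_2$ give the interpolant $(G\land C_1)\lor(\overline G\land C_2)$.
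\end{proof}

We turn to the negative criteria. For a set $U$ of words, let $R_U=\bigcup_{u\in U}R_u$.

\begin{lemma}[Long paths]\label{lem:path}
Let $\Lg=\ktp+\Gamma$, and let $U,V$ be finite sets of words. Suppose that for every $m$ there are a frame $F_m$ of $\Lg$, a tree $T_m$ with root $x$ that is a subgraph of $F_m$, and distinct nodes $y_0,\dots,y_m$ of $T_m$ such that
\begin{enumerate}
\item in $T_m^\Pi$ we have $xR_Vy_i$ for $i\le m$ and $y_iR_Uy_{i+1}$ for $i<m$;
\item in $F_m$, if $y_iR_Uy_j$ then $j\le i+1$.
\end{enumerate}
Then $\Lg$ lacks UIP.
\end{lemma}
\begin{proof}
Condition (1) involves finitely many witnesses, so we may assume that $T_m$ is finite. Make $F_m$ a model by letting $q$ hold exactly at $y_0$, $r$ exactly at $y_m$, and $s$ exactly at $y_0,\dots,y_m$. Put
\[
A=\bigwedge_{v\in V}[v]\Bigl((q\to p)\land(r\to\overline p)\land\bigl(p\to\bigwedge_{u\in U}[u](s\to p)\bigr)\Bigr).
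\]
For $z\in T_m$, let $E_z$ be the conjunction of those of $q,r,s$ that hold at $z$ and of the formulae $\langle b\rangle E_{z'}$ for all letters $b$ and $b$-children $z'$ of $z$.

Suppose that $A\land E_x$ holds at a point of a model on a $\Pi$-frame. Then there is a homomorphism $g$ from $T_m$, and hence from $T_m^\Pi$, that sends $x$ to this point and preserves $q,r,s$. By (1) and $A$, the variable $p$ holds successively at $g(y_0),\dots,g(y_m)$, and it also fails at $g(y_m)$. This contradiction shows that $A\to\overline{E_x}\in\Lg$.

A uniform interpolant $C$ of $A$ with respect to $p$ is therefore false at $x$ in each $F_m$. It is then false at the corresponding point of a non-principal ultraproduct of these models. In the ultraproduct, let $p$ hold at the points that can be reached from a $q$-point by finitely many $R_U$-steps, each ending in an $s$-point. By (2), reaching the $r$-point of $F_m$ in this way takes at least $m$ steps. So, by \L o\'s's theorem, no $r$-point of the ultraproduct satisfies $p$. Now $A$ is true and $C$ is false, contradicting $A\to C\in\Lg$.
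\end{proof}

\begin{lemma}[Long chains]\label{lem:chain}
If $\Pi\subseteq\F^*$ contains $\F^{k+1}$ for some $k\geq1$, and $\Gamma\subseteq\Ser$, then $\ktp+\Gamma$ lacks UIP.
\end{lemma}
\begin{proof}
Put $B_0=q$, $B_{m+1}=q\land\F^k(\overline q\land\F^kB_m)$ and
\[
A=\F(p\land q)\land\square\bigl(p\land q\to\F^k(p\land\overline q)\bigr)\land\square\bigl(p\land\overline q\to\F^k(p\land q)\bigr).
\]
Since $R^{k+1}\subseteq R$, the formula $A$ implies every $\F B_m$. Let $C$ be a uniform interpolant of $A$ with respect to $p$. The frame $(\Z,\le)$ is a frame of the logic. If $q$ holds exactly at $2,4,\dots,2m$, then $\F B_m$ is false at $0$, and so is $C$. Hence $C$ is false at $0$ in a non-principal ultraproduct of these models. There the standard integers $2,3,4,\dots$ form a chain along which $q$ alternates. Letting $p$ hold exactly on this chain makes $A$ true at $0$, a contradiction.
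\end{proof}

\section{Uniform Interpolation for Serial Tense Logics}\label{sec:serial}

The set $\Up$ consists of the words of height $0$ with no prefix of negative height, and $\Down$ consists of those with no prefix of positive height. Three axioms of height $1$ play a special role:
\[
\alpha=\F\F\B,\qquad\beta=\B\F\F,\qquad\delta=\F\B\F .
\]
Replacing $R$ by $R^{-1}$ reverses the order of the letters in each path axiom. This symmetry preserves UIP, ULIP and tameness. It exchanges $\alpha$ with $\beta$ and fixes $\delta$.

\begin{definition}
A word of height $1$ \emph{exhibits} $\alpha$ if it has a prefix of height $2$. It exhibits $\beta$ if it has a prefix of height $-1$. It exhibits $\delta$ if it has a prefix of height $1$ and a longer prefix of height $0$.
\end{definition}

\begin{lemma}\label{lem:derive}
If a word $w$ of height $1$ exhibits only members of $S\subseteq\{\alpha,\beta,\delta\}$, then $w\in\Lang(S)$.
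\end{lemma}
\begin{proof}
First, $\F v\in\Lang(\{\alpha\})$ for every $v\in\Up$, by induction on $v$. Indeed, if $v=\F v'\B v''$ with $v',v''\in\Up$, we derive $\F v''$, rewrite its first letter to $\F\F\B$, and expand the second letter to $\F v'$. Symmetrically, $u\F\in\Lang(\{\beta\})$ for every $u\in\Down$.

Cutting $w$ at the steps between heights $0$ and $1$ gives
\[
w=(u_1\F v_1)\,\B\,(u_2\F v_2)\,\B\cdots\B\,(u_k\F v_k),\qquad u_i\in\Down,\ v_i\in\Up .
\]
We derive $\F(\B\F)^{k-1}$ by $\delta$, and insert the $u_i$ by $\beta$ and the $v_i$ by $\alpha$. Each of the three axioms is used only if $w$ exhibits it.
\end{proof}

Inspection of a single rewriting step gives the converse inclusions in the following descriptions. Among the words of height $1$:
\begin{itemize}
\item $\Lang(\{\alpha,\beta,\delta\})$ contains all of them;
\item $\Lang(\{\alpha,\delta\})$ consists of those with no prefix of negative height;
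\item $\Lang(\{\delta\})=\F(\B\F)^*$ and $\Lang(\{\alpha\})=\F\cdot\Up$.
\end{itemize}
None of these languages contains a word of another height. For $g\ge1$, let $\Pi_g$ be the set of all words $w$ with $h(w)\equiv1\pmod g$.

\begin{lemma}\label{lem:cases}
The pair $(\Pi,\Gamma)$ is tame, for every $\Gamma$, in each of the following cases:
\begin{enumerate}
\item $\Pi\subseteq\{\varepsilon,\F,\B\}$;
\item $\Pi\supseteq\Pi_g$ for some $g\geq 1$;
\item $\Pi$ is one of $\{\delta\}$, $\{\alpha,\delta\}$, $\{\beta,\delta\}$, $\{\alpha,\beta,\delta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All witnesses have length at most $1$.

(2) The word $eb$ is redundant whenever $e\ne\varepsilon$ and $g$ divides $h(e)$. In a word longer than $g$, two of the prefixes of lengths $0,\dots,g$ have the same height modulo $g$. So reduced trees have depth at most $g$.

(3) By symmetry we may omit $\{\beta,\delta\}$. The words $\F\B$ and $\B\F$ are their own inverses. Hence $\delta$ makes $\F\B\F$ and $\B\F\B$ redundant, $\alpha$ makes $\F\B\B=\alpha^{-1}$ redundant, and $\beta$ makes $\B\F\F$ redundant.

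Let $T$ be a reduced tree and $x\to y$ an edge of $T^\Pi$. By the descriptions above, $\Lang(\Pi)$ is closed under deleting factors $\F\B$ and $\B\F$. So the shortest path from $x$ to $y$ is a witness. Its nodes have depth at most $\max(|x|,|y|)$. Its word is $u^{-1}v$, where $u$ and $v$ lead from the nearest common ancestor to $x$ and $y$. The words $u,v$ are reduced, and $h(v)=h(u)+1$. It suffices to show that their lengths differ by at most $3$.

For $\{\delta\}$, both words alternate, so both have length at most $2$.

For $\{\alpha,\beta,\delta\}$, a reduced word can change letter only at its last position. Its length thus exceeds the absolute value of its height by $0$ or $2$, which gives the bound.

For $\{\alpha,\delta\}$, the factor $\F\B$ can occur only at the end of a reduced word. Write $u=\B^i\F^j\B^e$ and $v=\B^{i'}\F^{j'}\B^{e'}$, where $e\le\min(1,j)$ and $e'\le\min(1,j')$. As $u^{-1}v$ has no prefix of negative height, we have $h(u)=-i$ and $i'\le i$. Also $1-i=h(v)\ge-i'$, so $i'\ge i-1$. The length of $u$ is $i+2e\in[i,i+2]$, and that of $v$ is $2i'+h(v)+2e'\in[i-1,i+3]$.
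\end{proof}

The next lemma is where seriality is used.

\begin{lemma}[Folding]\label{lem:fold}
Call a word $w$ \emph{valid} if $R_w\subseteq R$ in all serial $\Pi$-frames.
\begin{enumerate}
\item Every axiom exhibited by a valid word of height $1$ is valid.
\item If $\alpha$ and $\beta$ are valid, then so is $\delta$.
\item Suppose that $\Pi$ has a word of height other than $1$, a word containing $\B$, and a word of length at least $2$, not necessarily distinct. Then all words of some $\Pi_g$ are valid.
\end{enumerate}
\end{lemma}
\begin{proof}
In a serial frame, a directed walk extends to one that is infinite in both directions, and any word can be followed along the latter. So a valid word stays valid when a factor is replaced by the word $\F^j$ or $\B^j$ of the same height. We call this \emph{folding}.

(1) Cut the word into factors of heights $(2,-1)$, $(-1,2)$ or $(1,-1,1)$, and fold each factor.

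(2) Let $x\to y\leftarrow x'\to y'$, and choose $z\to x$. Then $\alpha$ gives $z\to x'$. Applying $\beta$ to $x\leftarrow z\to x'\to y'$ gives $x\to y'$.

(3) We first show that $\B^k$ is valid for some $k\ge2$. Fold a word of $\Pi$ whose height is not $1$. If the result is not already such a $\B^k$, then it is $\varepsilon$, $\B$, or $\F^\ell$ with $\ell\ge2$. Each of these cases leads to the next.
\begin{itemize}
\item If $\varepsilon$ is valid, then letters can be deleted from valid words, so $\B$ is valid.
\item If $\B$ is valid, then the frames are symmetric. A word of length $\ell\ge2$ in $\Pi$ then makes $\F^\ell$ valid.
\item If $\F^\ell$ is valid with $\ell\geq2$, take a word of $\Pi$ that contains $\B$. Replace an occurrence of $\B$ by $\B^\ell$ until the height is at most $-2$, and fold.
\end{itemize}
So let $\B^k$ be valid with $k\ge2$. Rewriting its first or last letter shows that $\F^k\B^{k-1}$ and $\B^{k-1}\F^k$ are valid. These words exhibit $\alpha$ and $\beta$ respectively. By (1), (2) and Lem.~\ref{lem:derive}, all words of height $1$ are valid. Moreover, by seriality and $\B^k$, every point lies on a closed directed walk of length $g=k+1$. Going round it in either direction, we can extend any walk with word in $\Pi_g$ to a walk of height $1$ with the same endpoints.
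\end{proof}

\begin{theorem}\label{thm:serial}
Call a set $\Pi$ of path axioms \emph{exceptional} if it has a word of length at least $2$ and is contained in $\F^*$, in $\F\cdot\Up$, or in $\Down\cdot\F$.
\begin{enumerate}
\item If $\Pi$ is exceptional, then neither $\ktp+\Ser$ nor $\ktp$ has UIP.
\item Otherwise $\ktp+\Ser$ has ULIP, and there is a constant $d$ such that formulae of modal depth $n$ have uniform Lyndon interpolants of modal depth at most $dn$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lem.~\ref{lem:transfer}(1), we need only consider $\ktp+\Ser$. We may replace $\Pi$ by any set with the same serial frames. By Lem.~\ref{lem:tame}, tameness gives the conclusion of (2).

If all words of $\Pi$ have length at most $1$, apply Lem.~\ref{lem:cases}(1). So assume that $\Pi$ has a longer word. If $\Pi\subseteq\F^*$, apply Lem.~\ref{lem:chain}. So assume also that $\B$ occurs in $\Pi$. If some word has height other than $1$, then $\Pi$ is not exceptional, and we apply Lem.~\ref{lem:fold}(3) and Lem.~\ref{lem:cases}(2).

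In the remaining case all words have height $1$. Let $S$ be the set of axioms that they exhibit. It is non-empty, since $\F$ is the only word of height $1$ that exhibits nothing. By Lem.~\ref{lem:derive} and Lem.~\ref{lem:fold}(1), we may replace $\Pi$ by $S$. We have $S=\{\alpha\}$ iff $\Pi\subseteq\F\cdot\Up$, and $S=\{\beta\}$ iff $\Pi\subseteq\Down\cdot\F$. Any other $S$ contains $\delta$, or allows us to add $\delta$ by Lem.~\ref{lem:fold}(2). Then Lem.~\ref{lem:cases}(3) applies.

By symmetry it remains to refute UIP for $S=\{\alpha\}$. Extend the tree
\[
x\to y_0\to z_1\leftarrow y_1\to\cdots\to z_m\leftarrow y_m
\]
to a serial tree $T_m$, and let $F_m=T_m^{\{\alpha\}}$. We apply Lem.~\ref{lem:path} with $V=\{\F\}$ and $U=\{\F\B\}$. Its first condition follows by repeated use of $\alpha$. For the second, suppose that $y_iR_{\F\B}y_j$ in $F_m$. Then $T_m$ has a walk from $y_i$ to $y_j$ with word in $\F\cdot\Up\cdot\B$. All proper non-empty prefixes of this word have positive height. If $j\ge i+2$, the walk must pass through $y_{i+1}$. This is impossible, because every walk from $y_i$ to $y_{i+1}$ in the tree has height $0$.
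\end{proof}

The theorem also settles the standard logics that are not serial.

\begin{corollary}\label{cor:sl}
The logic $\kt+(\B^n\F^kp\to\F p)$ has ULIP if $k=0$ or $(n,k)=(0,1)$. In all other cases it lacks UIP.
\end{corollary}
\begin{proof}
Let $\Pi=\{\B^n\F^k\}$. The cases $n+k\le1$ are covered by Lem.~\ref{lem:cases}(1). If $n=0$ and $k\ge2$, or if $k=n+1\ge2$, then $\Pi$ is exceptional.

Let $k=0$ and $n\ge2$, and put $G=\F^n\top$. In a $\Pi$-frame, a directed walk of length $n$ closes up to one of length $n+1$. Every neighbour of a point on such a closed walk lies on a directed walk of length $n$, and hence on a closed one. So $G$ is constant on connected $\Pi$-frames, and $\ktp+G=\ktp+\Ser$ has ULIP. A tree that maps to a frame validating $\overline G$ has no $\B^n$-walk, so it equals its closure. Thus $(\Pi,\{\overline G\})$ is tame, and Lem.~\ref{lem:transfer}(2) applies.

Finally let $n,k\ge1$ and $k\ne n+1$, and take $g$ from Lem.~\ref{lem:fold}(3). Let $T_m$ be the tree
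\[
c_0\leftarrow y_0\to c_1\leftarrow y_1\to\cdots\leftarrow y_m\to c_{m+1}
\]
with root $c_0$, extended by a two-way infinite directed line through each $c_i$. Obtain $F_m$ by adding all edges, including loops, between nodes other than the $y_i$. This is a $\Pi$-frame, since both ends of a $\B^n\F^k$-walk have predecessors. In $F_m$ we have $y_iR_{\F\B}y_j$ iff $|i-j|\le1$.

In $T_m^\Pi$, a walk through $y_i$ creates an edge between the lines through $c_i$ and $c_{i+1}$. The lines therefore induce a connected serial $\Pi$-frame. Take an $e$-walk in it from $c_0$ to $c_i$, and choose $j\in[1,g]$ with $j\equiv h(e)\pmod g$. As $e\B^{j-1}\in\Pi_g$, we get $c_0R^jc_i$. So Lem.~\ref{lem:path} applies with $U=\{\F\B\}$ and $V=\{\F^j\B:1\le j\le g\}$.
\end{proof}

The tense modal cube consists of the fifteen extensions of $\kt$ by combinations of $\mathsf D=\F\top$ and the path axioms $\mathsf T=\varepsilon$, $\mathsf B=\B$, $\mathsf 4=\F\F$ and $\mathsf 5=\B\F$.

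\begin{corollary}\label{cor:cube}
The tense versions of $\mathsf{K4}$, $\mathsf{D4}$, $\mathsf{S4}$, $\mathsf{K5}$ and $\mathsf{D5}$ lack UIP. The other ten logics of the tense modal cube have ULIP.
\end{corollary}
\begin{proof}
The first three failures are instances of Lem.~\ref{lem:chain}; that of $\mathsf{S4}$ is due to Sano~\cite{San26}. The other two follow from the last part of the preceding proof with $n=k=1$, whose frames validate $\F\top$. Lem.~\ref{lem:cases}(1) covers $\mathsf K$, $\mathsf D$, $\mathsf T$, $\mathsf{KB}$, $\mathsf{DB}$ and $\mathsf{TB}$.

The remaining four logics contain $\mathsf4$ and $\mathsf5$, and we use an argument of Kurahashi~\cite{Kur20}. Their connected frames have the form $(W,W\times X)$. Over finitely many variables, truth at a point depends only on its valuation, its membership in $X$, and the sets of valuations realised inside and outside $X$. So there are finitely many formulae up to equivalence, and we can form the conjunction $C$ of all consequences of $A$ with literals in $\lit(A)\setminus P$. By~\cite{Lyo26}, every theorem $A\to B$ of these logics has an interpolant with literals in $\lit(A)\cap\lit(B)$. Hence $C$ is a uniform Lyndon interpolant.
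\end{proof}

\section{Undecidability for Arbitrary Path Axioms}\label{sec:undec}

We use Berger's theorem~\cite{Ber66}: it is undecidable whether a finite set of Wang tiles can tile the plane. By compactness, tiling the plane is equivalent to tiling arbitrarily large squares. We first turn tilings into \emph{strings}, by which we mean sequences over an auxiliary finite alphabet $\Sigma$.

\begin{definition}
A \emph{test} $\tau$ consists of a symbol $\sigma_\tau\in\Sigma$ and finite sets $\Go_\tau$ and $\Err_\tau$ of pairs of non-empty strings. It \emph{matches} the strings $u_n\cdots u_1\sigma_\tau v_1\cdots v_n$ with $n\ge0$ and all $(u_i,v_i)\in\Go_\tau$. It \emph{rejects} the strings $uzv$ such that it matches $z$ and $(u,v)\in\Err_\tau$. Given finitely many tests, a string is \emph{safe} if none of its factors is rejected by any of them.
\end{definition}

\begin{lemma}\label{lem:tiles}
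From a finite set of Wang tiles one can compute an alphabet and finitely many tests such that there are arbitrarily long safe strings iff the tiles can tile the plane.
\end{lemma}

The proof is in App.~\ref{app:proofs}. Fix tests numbered $1,\dots,K-1$. We translate them into path axioms.

\paragraph*{Coding strings}
The \emph{codes} are the symbols of $\Sigma$, the numbers $1,\dots,2K-1$, and a further symbol $*$. Choose $H$ and distinct numbers $i_c\in[3,H-1]$ for the codes $c$. The \emph{gadget} of $c$ is the word
\[
Q_c=\F^{i_c}\,\B\B\,\F^{H-i_c+2}.
\]
It has height $H$ and length $H+4$. Its proper non-empty prefixes have heights strictly between $0$ and $H$. Put $\Phi=Q_1Q_2^{-1}Q_3Q_4^{-1}\cdots Q_{2K-1}$. For $1\le\tau\le K$, write $\Phi=X_\tau Z_\tau Y_\tau$, where $Z_\tau$ is the factor $Q_{2\tau-1}$. For $\sigma\in\Sigma$ put
\[
\lambda_\tau(\sigma)=Z_\tau Y_\tau Q_\sigma^{-1}X_\tau,\qquad
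\rho_\tau(\sigma)=Y_\tau Q_\sigma^{-1}X_\tau Z_\tau ,
\]
and extend both maps to strings by concatenation. A string $z=z_1\cdots z_m$ is coded by the word $\enc(z)=\Phi Q_{z_1}^{-1}\Phi\cdots Q_{z_m}^{-1}\Phi$. For all $\tau$ and all strings $z,z'$ we have
\begin{equation}\label{eq:enc}
\lambda_\tau(z)Z_\tau=Z_\tau\rho_\tau(z),\qquad
\enc(zz')=X_\tau\,\lambda_\tau(z)\,Z_\tau\,\rho_\tau(z')\,Y_\tau .
\end{equation}

\paragraph*{The axioms}
The \emph{working words} are the following. Each has an index, and the underlined letter is called \emph{marked}.
\[
\begin{array}{lll}
\lambda_\tau(\sigma_\tau)Z_\tau & & \text{index }\tau<K,\\[2pt]
\lambda_\tau(u)\,\underline{\F}\,\rho_\tau(v) & \text{for }(u,v)\in\Go_\tau, & \text{index }\tau<K,\\[2pt]
Q_*Q_*^{-1}\,\underline{\F}\,\rho_K(\sigma) & \text{for }\sigma\in\Sigma, & \text{index }K.
\end{array}
\]
The \emph{forbidden words} are:
\begin{itemize}
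\item the word $\F^H$;
\item the \emph{error words} $\lambda_\tau(u)\,\F\,\rho_\tau(v)$ with $(u,v)\in\Err_\tau$;
\item the \emph{bad composites}, obtained by rewriting one letter of a working word $w$ with a working word $w'$, unless this letter is marked and $w,w'$ have the same index.
\end{itemize}
The \emph{collapse words} are $\F^H\F\F$, $\F^H\F\B$, $\B\F^H\F$, and $ff^{-1}$ for each forbidden $f$. Each of them has a forbidden factor. Let $\Pi$ consist of the working words and the collapse words. This set is finite and computable from the tests.

\begin{lemma}\label{lem:long}
If there are arbitrarily long safe strings, then $\ktp$ lacks UIP.
\end{lemma}
\begin{proof}
Factors of safe strings are safe, so for each $m$ there is a safe string $z$ of length $m$. Take an oriented path with word $\enc(z)$, and a disjoint oriented path with word $Q_*$ that starts at a node $o$. The \emph{level} of a node is the height of the prefix leading to it. Levels lie in $[0,H]$, and the nodes of level $0$ or $H$ are exactly the ends of the gadgets. Number the copies of $\Phi$ from $0$ to $m$. In the $i$-th copy, let $Z_\tau$ lead from $x_{\tau,i}$ to $y_{\tau,i}$. The frame $F_m$ consists of the two paths and the following further edges, called \emph{chords}:
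\begin{itemize}
\item $x_{\tau,i}\to y_{\tau,j}$, of index $\tau<K$, whenever $i<j$ and $\tau$ matches $z_{i+1}\cdots z_j$;
\item $o\to y_{K,j}$, of index $K$, for every $j$.
\end{itemize}

We claim that every $Q_c$-walk in $F_m$ runs once through a copy of $Q_c$. Nodes of level $0$ have no predecessors, and nodes of level $H$ have no successors. So no chord lies on a directed walk of length $2$. Each letter of $Q_c$ lies in a factor $\F\F$ or $\B\B$, and hence a $Q_c$-walk uses no chord. It must then lead from level $0$ to level $H$ in $H+4$ steps. The only such walks are the gadgets themselves, and distinct codes have distinct gadgets. This proves the claim.

Consecutive gadgets in $\lambda_\tau(u)$ and $\rho_\tau(u)$ have different codes, so a walk with either word cannot turn back. The first word begins with $Z_\tau$ and the second ends with it. It follows that, for non-empty $u$:
\begin{itemize}
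\item every $\lambda_\tau(u)$-walk leads from some $x_{\tau,i}$ to some $x_{\tau,j}$ with $u=z_{i+1}\cdots z_j$;
\item every $\rho_\tau(u)$-walk leads from some $y_{\tau,i}$ to some $y_{\tau,j}$ with $u=z_{i+1}\cdots z_j$;
\item every $Q_*Q_*^{-1}$-walk leads from $o$ to $o$.
\end{itemize}
Consider a walk whose word is a working word of index $\tau$. Its unmarked steps are not chords. Its marked step, if there is one, goes from level $0$ to a node $y_{\tau,j}$, so it is a chord of index $\tau$. By the definition of the chords, there is then a chord of index $\tau$ from the start of the walk to its end. The same holds for the unmarked word $\lambda_\tau(\sigma_\tau)Z_\tau$. Thus $F_m$ satisfies all working axioms.

No forbidden word has a walk in $F_m$. For $\F^H$, note that directed walks have length at most $H-1$. A walk with an error word would display a rejected factor of $z$. A walk with a bad composite of $w$ and $w'$ would give a $w$-walk that uses a chord with the index of $w'$ at the rewritten letter, and we have just excluded this. So the collapse axioms hold vacuously, and $F_m$ is a $\Pi$-frame.

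Let $T_m$ be the tree with root $o$ formed by the two paths and the chord $o\to y_{K,0}$. The axioms of index $K$ give $o\to y_{K,j}$ in $T_m^\Pi$ for every $j$. Now Lem.~\ref{lem:path} applies to the nodes $y_{K,j}$, with $V=\{\F\}$ and $U=\{\rho_K(\sigma):\sigma\in\Sigma\}$.
\end{proof}

\begin{lemma}\label{lem:short}
If the lengths of safe strings are bounded, then $\ktp$ has ULIP.
\end{lemma}
\begin{proof}
Suppose that a connected $\Pi$-frame has a walk from $x$ with a forbidden word $f$. The axiom $ff^{-1}$ gives $xRx$. By induction on distance, the axioms $\F^H\F\F$ and $\F^H\F\B$ give $xRy$ for all $y$. Then $\B\F^H\F$ makes $R$ the universal relation. So a connected $\Pi$-frame either is universal or has no walk with a forbidden word. The formula $G=\F^H\top$ is true everywhere in the first case and false everywhere in the second. The logic $\ktp+G$ is $\kt\Pi_1$, which has ULIP by Lem.~\ref{lem:cases}(2). By Lem.~\ref{lem:tame} and Lem.~\ref{lem:transfer}(2), it suffices to show that $(\Pi,\{\overline G\})$ is tame.

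Let $F$ be a $\Pi$-frame that validates $\overline G$ and has a $w$-walk, where $w\in\Lang(\Pi)$. We bound the length of $w$ independently of $F$. This bounds the length of every witness in a tree that maps to $F$, and so proves tameness.

Every word that can be rewritten to $w$ also has a walk in $F$. Hence none of these words has a factor that is forbidden or the inverse of a forbidden word. Fix a derivation of $w$. It uses no collapse word. Since rewritings of different letters commute, the absence of bad composites forces the derivation to be a chain. That is, it uses working words $w_1,\dots,w_n$ of a single index $\tau$, and $w_{i+1}$ replaces the marked letter of $w_i$.

Assume that $n\ge3$. The parts of $w_{n-1},\dots,w_1$ to the right of their marked letters together form a factor $\rho_\tau(\sigma z\sigma')$ of $w$, where $\sigma,\sigma'\in\Sigma$ and $z$ has length at least $n-3$. This factor contains $\enc(z)$.

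Suppose that a test $\tau'$ rejects a factor $uz'v$ of $z$, where it matches $z'$ and $(u,v)\in\Err_{\tau'}$. By \eqref{eq:enc}, the word $\enc(z)$ has the factor
\[
\lambda_{\tau'}(u)\ \lambda_{\tau'}(z')Z_{\tau'}\ \rho_{\tau'}(v).
\]
Its middle part $\lambda_{\tau'}(z')Z_{\tau'}$ is derived from $\F$ by the working words of index $\tau'$. So $F$ has a walk with an error word, a contradiction. Thus $z$ is safe. This bounds $n$, and with it the length of $w$.
\end{proof}

\begin{theorem}\label{thm:undec}
From a finite set of Wang tiles one can compute a finite set $\Pi$ of path axioms such that $\ktp$ lacks UIP if the tiles can tile the plane, and has ULIP otherwise. Hence it is undecidable, given a finite $\Pi$, whether $\ktp$ has UIP, and likewise whether it has ULIP.
\end{theorem}
\begin{proof}
Combine Lem.~\ref{lem:tiles}, \ref{lem:long} and~\ref{lem:short} with Berger's theorem.
\end{proof}

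\begin{corollary}
The finite sets $\Pi$ for which $\ktp$ lacks UIP cannot be recursively enumerated.
\end{corollary}
\begin{proof}
The tile sets that cannot tile the plane are recursively enumerable, so those that can are not.
\end{proof}

\section{Conclusion and Future work}\label{sec:concl}

Over serial frames, Craig interpolation for path axioms strengthens to uniform Lyndon interpolation outside three explicit families, and uniform interpolation fails within them. Over arbitrary frames the boundary is undecidable.

Our reduction uses many axioms and frames with both first and last moments. We do not know whether uniform interpolation is decidable for a single arbitrary path axiom, or in the presence of only one of the two seriality axioms. We have bounded the modal depth of the interpolants but have not studied their size. It would be useful to construct them directly in the nested calculi of~\cite{GPT11,LTGC20}, where redundant words suggest a way to prune proof search.

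\begin{thebibliography}{99}\small
\bibitem{Ber66} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
\bibitem{Bil07} M.~B\'ilkov\'a. Uniform interpolation and propositional quantifiers in modal logics. \emph{Studia Logica} 85, 2007.
\bibitem{BRV01} P.~Blackburn, M.~de Rijke, Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.
\bibitem{Cha90} A.~V. Chagrov. Undecidable properties of extensions of a provability logic, I and II. \emph{Algebra and Logic} 29, 1990.
\bibitem{CT26} Q.~Chen, T.~Takahashi. Most properties are undecidable for transitive tense logics. arXiv:2606.31863, 2026.
\bibitem{FV98} T.~Feder, M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28, 1998.
\bibitem{GMSV93} H.~Gaifman, H.~Mairson, Y.~Sagiv, M.~Y. Vardi. Undecidable optimization problems for database logic programs. \emph{J. ACM} 40, 1993.
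\bibitem{GZ95} S.~Ghilardi, M.~Zawadowski. Undefinability of propositional quantifiers in the modal system S4. \emph{Studia Logica} 55, 1995.
\bibitem{GJK23} I.~van der Giessen, R.~Jalali, R.~Kuznets. Extensions of K5: proof theory and uniform Lyndon interpolation. In \emph{TABLEAUX}, 2023.
\bibitem{GPT11} R.~Gor\'e, L.~Postniece, A.~Tiu. On the correspondence between display postulates and deep inference in nested sequent calculi for tense logics. \emph{Log. Methods Comput. Sci.} 7(2), 2011.
\bibitem{HKMV95} G.~Hillebrand, P.~Kanellakis, H.~Mairson, M.~Y. Vardi. Undecidable boundedness problems for Datalog programs. \emph{J. Logic Programming} 25, 1995.
\bibitem{KM19} T.~Kowalski, G.~Metcalfe. Uniform interpolation and coherence. \emph{Ann. Pure Appl. Logic} 170, 2019.
\bibitem{Kur20} T.~Kurahashi. Uniform Lyndon interpolation property in propositional modal logics. \emph{Arch. Math. Logic} 59, 2020.
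\bibitem{LW11} C.~Lutz, F.~Wolter. Foundations for uniform interpolation and forgetting in expressive description logics. In \emph{IJCAI}, 2011.
\bibitem{Lyo21} T.~Lyon. \emph{Refining Labelled Systems for Modal and Constructive Logics with Applications}. PhD thesis, TU Wien, 2021. arXiv:2107.14487.
\bibitem{Lyo26} T.~S. Lyon. Strong Lyndon interpolation for multi-modal logics with converses: a constructive approach with tree sequents. arXiv:2611.16481, 2026.
\bibitem{LTGC20} T.~Lyon, A.~Tiu, R.~Gor\'e, R.~Clouston. Syntactic interpolation for tense logics and bi-intuitionistic logic via nested sequents. In \emph{CSL}, LIPIcs 152, article 28, 2020. arXiv:1910.05215.
\bibitem{Mar99} J.~Marcinkowski. Achilles, Turtle, and undecidable boundedness problems for small DATALOG programs. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{Mar98} M.~Marx. Interpolation in modal logic. In \emph{AMAST}, 1998.
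\bibitem{MO12} J.~Michaliszyn, J.~Otop. Decidable elementary modal logics. In \emph{LICS}, 2012.
\bibitem{San26} K.~Sano. Uniform interpolation of basic tense logic. In \emph{AiML}, 2026. arXiv:2606.31887.
\bibitem{Vis96} A.~Visser. Uniform interpolation and layered bisimulation. In \emph{G\"odel '96}, Lecture Notes in Logic 6, 1996.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\noindent\textbf{Lemma~\ref{lem:tame}.}
\emph{If $(\Pi,\Gamma)$ is $d$-tame, then $\Lg=\ktp+\Gamma$ has ULIP. A formula of modal depth $n$ has uniform Lyndon interpolants of modal depth at most $dn$.}

\begin{proof}
Fix $A$ of modal depth $n$ and a set $P$ of literals, and put $N=dn$. A \emph{$j$-formula} is a formula of modal depth at most $j$ with literals in $\lit(A)\setminus P$. There are finitely many $j$-formulae up to equivalence in $\kt$, so we can form arbitrary conjunctions and disjunctions of them. Let $C$ be the conjunction of the $N$-formulae implied by $A$ in $\Lg$.

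Let $\lit(B)\cap P=\emptyset$, and suppose that $C\land\overline B$ holds at a point $x'$ of a model $M'$ on a frame of $\Lg$. We must show that $A\land\overline B$ is satisfiable on a frame of $\Lg$.

\paragraph*{A model of $A$}
Let $E$ be the disjunction of the $N$-formulae false at $x'$. As $C$ does not imply $E$, neither does $A$. So $A\land\overline E$ holds at a point $x$ of a model $M$ on a frame of $\Lg$. For $u\in M$ and $u'\in M'$, write $u\preceq_ju'$ if every $j$-formula true at $u$ is true at $u'$. Then $x\preceq_Nx'$.

Suppose that $u\preceq_{j+1}u'$. For each $b$-successor $v$ of $u$ there is a $b$-successor $v'$ of $u'$ with $v\preceq_jv'$. To see this, apply $\langle b\rangle$ to the conjunction of the $j$-formulae true at $v$. Conversely, for each $b$-successor $v'$ of $u'$ there is such a $v$. For this, apply $[b]$ to the disjunction of the $j$-formulae false at $v'$.

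\paragraph*{The frame}
We build a reduced tree $T$, a homomorphism $f'\colon T\to M'$, and a homomorphism $f$ from the nodes of depth at most $N$ to $M$, such that $f(z)\preceq_{N-|z|}f'(z)$. The root is sent to $x$ and $x'$. A node $z$ with word $w$ receives $b$-children only if $wb$ is reduced, and then as follows.
\begin{itemize}
\item If $|z|<N$, it has one for each pair $(v,v')$ of $b$-successors of $f(z)$ and $f'(z)$ with $v\preceq_{N-|z|-1}v'$. This child is sent to $v$ and $v'$.
\item If $|z|\ge N$, it has one for each $b$-successor $v'$ of $f'(z)$. This child is sent to $v'$.
\end{itemize}
The map $f'$ is also a homomorphism from $T^\Pi$. We claim that, in $T^\Pi$:
\begin{enumerate}
\item[(a)] every $b$-successor of $f'(z)$ is $f'(y)$ for some $b$-successor $y$ of $z$;
\item[(b)] if $|z|<N$, every $b$-successor of $f(z)$ is $f(y)$ for some $b$-successor $y$ of $z$ with $|y|\le|z|+1$.
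\end{enumerate}
We use induction on $|z|$. If $wb$ is reduced, the children of $z$ suffice. Otherwise $wb$ has a redundant suffix $eb$, and $z_0R_ez$ for a proper ancestor $z_0$ of $z$. Then $z_0$ and $z$ have the same $b$-successors in $T^\Pi$. The same is true of their images under $f'$, and of their images under $f$ if $|z|\le N$. So the claims for $z$ follow from those for $z_0$.

By (a), $f'$ is a bounded morphism for both modalities. Hence $T^\Pi$ validates $\Gamma$ and is a frame of $\Lg$.

\paragraph*{The valuation}
Choose a valuation on $T^\Pi$ such that, at each node $z$:
\begin{enumerate}
\item[(i)] if $|z|\le N$, every literal of $A$ that is true at $f(z)$ is true at $z$;
\item[(ii)] every literal of $B$ that is false at $f'(z)$ is false at $z$.
\end{enumerate}
These demands could conflict only on a literal in $\lit(A)\cap\lit(B)$ that is true at $f(z)$ and false at $f'(z)$. Such a literal would lie outside $P$, contradicting $f(z)\preceq_0f'(z)$.

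By (ii) and induction, every subformula of $B$ that is false at $f'(z)$ is false at $z$. So $B$ is false at the root.

Now let $A'$ be a subformula of $A$ of modal depth $k$, and let $|z|+dk\le N$. We show by induction that $A'$ is true at $z$ if it is true at $f(z)$. Literals are covered by (i), the Boolean cases are immediate, and diamonds are covered by (b). Let $A'=[b]A''$, and let $y$ be a $b$-successor of $z$ in $T^\Pi$. By tameness, the edge between $z$ and $y$ has a witness within depth $|z|+d\le N$. The map $f$ is defined along this witness, so $f(z)R_bf(y)$. Thus $A''$ is true at $f(y)$. Since $|y|+d(k-1)\le N$, it is true at $y$.

Hence $A\land\overline B$ is true at the root.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:tiles}.}
\emph{From a finite set of Wang tiles one can compute an alphabet and finitely many tests such that there are arbitrarily long safe strings iff the tiles can tile the plane.}

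\begin{proof}
In this proof $p$ and $q$ range over the primes $7$ and $11$. For an integer $m\neq0$, let $\nu_p(m)$ be the exponent of $p$ in $m$, and let $d_p(m)$ be the residue of $m/p^{\nu_p(m)}$ modulo $p$. The map $d_p$ is multiplicative. If $\nu_p(m)<\nu_p(o)$, then $o+m$ and $m$ agree in both $\nu_p$ and $d_p$. If $\nu_p(o)=e$ and $d_p(o)+r\ne0$ in $\Z_p$, then $d_p(o+rp^e)=d_p(o)+r$. Here $\Z_p$ denotes the integers modulo $p$.

\paragraph*{The tests}
The symbol at a position $m$ consists of a \emph{clock} $c(m)\in\Z_{77}$, two non-zero \emph{digits} $t_7(m)\in\Z_7$ and $t_{11}(m)\in\Z_{11}$, and a tile.

A \emph{probe} has integer speeds $(k,l)$ of opposite signs. Started at a position $o$, it inspects the pairs of positions $(o+kn,o+ln)$ for $n=1,2,\dots$, as long as they lie in the string. At each pair it continues, stops or rejects, depending only on the two symbols and the symbol at $o$. For each choice of the symbol at $o$, a probe is a test: its strings have lengths $|k|$ and $|l|$, and only their outermost symbols matter. We call the $n$-th pair \emph{$p$-aligned} if
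\[
d_p(l)\,t_p(o+kn)=d_p(k)\,t_p(o+ln).
\]
This holds in particular when the two digits are $d_p(kn)$ and $d_p(ln)$. We use three kinds of probes.
\begin{enumerate}
\item[(P1)] A probe with speeds $(-1,1)$ starts everywhere. At its first pair it stops if $c(o+1)=c(o)+1$ and $t_p(o)\equiv c(o)\pmod p$ for each $p\nmid c(o)$. Otherwise it rejects.
\item[(P2)] For each $p$ and each $r$ with $0<|r|<p$, a probe with speeds $(-\operatorname{sgn}r,\,pr)$ starts wherever $p\mid c(o)$ and $t_p(o)+r\ne0$. It continues while the pairs are $p$-aligned. At the first other pair it stops if $t_p(o+prn)=t_p(o)+r$, and rejects otherwise.
\item[(P3)] For each $q$ and $s=\pm1$, a probe with speeds $(s,-sq)$ starts wherever $c(o)=0$ and both digits are $2$. It stops at the first pair that is not aligned for both primes. At an earlier pair it continues if the tile at $o-sqn$ fits next to the tile at $o+sn$, on the right for $q=7$ and above for $q=11$. Otherwise it rejects.
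\end{enumerate}

\paragraph*{From a tiling to safe strings}
Give each position $m\ge1$ the clock $m\bmod77$, the digits $d_p(m)$, and the tile that the tiling places at $(\nu_7(m),\nu_{11}(m))$. We show that no probe rejects. This is clear for (P1).

For (P2), let $e=\nu_p(o)\ge1$. The pairs with $n<p^{e-1}$ are $p$-aligned. At $n=p^{e-1}$ the digits are $d_p(k)$ and $t_p(o)+r$. Alignment would require the second to be $r$, so the probe stops here.

For (P3), let $n_0$ be the least $n$ with $\nu_p(qn)\ge\nu_p(o)$ for some $p$. For $n<n_0$, the two positions agree with $sn$ and $-sqn$ in their exponents and digits for both primes. So the pair is aligned and the tiles fit. Now take $p$ as in the definition of $n_0$, and put $e=\nu_p(o)\geq 1$.
\begin{itemize}
\item If $p=q$, then $n_0=p^{e-1}$, and the digits are $s$ and $2-s$. Alignment would mean $-1=2s-1$ in $\Z_p$, which is false.
\item If $p\ne q$, then $n_0=p^e$, and the digits are $2+s$ and $2-sq$. The latter is non-zero because $q\not\equiv\pm2\pmod p$. Alignment would mean $-sq(2+s)=s(2-sq)$, that is, $q\equiv-1\pmod p$. This is also false.
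\end{itemize}
So the probe stops at $n_0$. Hence every initial segment of our sequence is safe.

\paragraph*{From safe strings to a tiling}
If there are arbitrarily long safe strings, then by compactness there is a sequence indexed by $\Z$ in which no probe rejects. We claim that for each $p$ and each $e\ge1$ there is a position $o_{p,e}$ such that
\begin{equation}\label{eq:digits}
p\mid c(o_{p,e})\qquad\text{and}\qquad t_p(o_{p,e}+m)=d_p(m)\ \text{ whenever }p^e\nmid m .
\end{equation}
For $e=1$ this follows from (P1). Suppose that it holds for $e$. Then it also holds with any position $o_{p,e}+ip^e$ in place of $o_{p,e}$. Let $a_i$ be the digit $t_p$ at that position.

If $0<|r|<p$ and $a_i+r\ne0$, then (P2) starts there. Its pairs with $n<p^{e-1}$ are $p$-aligned. At $n=p^{e-1}$ the digits are $d_p(k)$ and $a_{i+r}$. As the probe does not reject, $a_{i+r}$ is $r$ or $a_i+r$. Put $\varphi(i)=i-a_i\in\Z_p$. Reading equalities modulo $p$, we have $\varphi(i)\ne i$ and
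\begin{equation}\label{eq:phase}
\varphi(j)\in\{i,\varphi(i)\}\qquad\text{whenever }0<|j-i|<p\text{ and }j\ne\varphi(i).
\end{equation}

Take a window of $p$ consecutive integers, identify it with $\Z_p$, and fix $i_0$ in it. By \eqref{eq:phase}, $\varphi$ takes at most two values on the $p-2\ge3$ elements other than $i_0$ and $\varphi(i_0)$. So two distinct elements $i_1,i_2$ have a common value $\gamma$. For any $j\notin\{\gamma,i_1,i_2\}$ in the window, \eqref{eq:phase} gives
\[
\varphi(j)\in\{i_1,\gamma\}\cap\{i_2,\gamma\}=\{\gamma\}.
\]
Thus $\varphi(j)=\gamma$ for all $j\ne\gamma$ in the window. Consecutive windows share $p-1\geq3$ elements, so they have the same $\gamma$. Hence $a_i=i-\gamma$ for all $i\not\equiv\gamma\pmod p$. Taking an integer representative of $\gamma$, the position $o_{p,e+1}=o_{p,e}+\gamma p^e$ satisfies \eqref{eq:digits} for $e+1$. This proves the claim.

Now fix $e\geq1$. By the Chinese remainder theorem, choose $o$ with
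\[
o\equiv o_{p,e+1}+2p^e\pmod{p^{e+1}}\qquad\text{for }p=7,11 .
\]
Then $c(o)=0$ and both digits at $o$ are $2$, so all probes (P3) start at $o$. Also $t_p(o+m)=d_p(m)$ for both primes whenever $0<|m|<7^e$. So these probes do not stop while $11n<7^e$. It follows that the tile at $o-qm$ fits next to the tile at $o+m$, in the direction given by $q$, whenever $0<11|m|<7^e$.

Place at $(i,j)$ the tile found at position $o+(-7)^i(-11)^j$. This correctly tiles the set of those $(i,j)\in\mathbb N^2$ with $7^i11^{j+1}<7^e$. As $e$ is arbitrary, arbitrarily large squares can be tiled, and hence so can the plane.
\end{proof}

\end{document}
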